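\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mythm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\im}{\operatorname{im}}

\title{Dimension shifting and sums of squares in higher cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of L\'opez Neumann and Nowak that characterizes vanishing of unitary cohomology in degree $n$ by a sum of squares equation for the one-sided Laplacian. A dimension shift identifies the obstruction in their argument with $H_{2n}(\G,\R)$, and when it vanishes the Laplacian can be inverted directly on cocycles. We also show that this hypothesis is unnecessary for odd $n$, and cannot be dropped for any even $n$.
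\end{abstract}

\section*{Introduction}

Kazhdan's property $(T)$ concerns all unitary representations of a group at once, yet a single identity in the group ring can certify it. By a theorem of Ozawa \cite{Oza16}, a finitely generated group $\G$ with Laplacian $\D\in\R\G$ has property $(T)$ exactly when
$$\D^2-\lambda\D=\sum_i\xi_i^*\xi_i$$
for some $\lambda>0$ and finitely many $\xi_i\in\R\G$.

Since property $(T)$ amounts to the vanishing of $H^1(\G,\pi)$ for all unitary $\pi$, one can ask for similar certificates in degree $n$. The codifferentials are then matrices $d_i\in\M_{k_{i+1}\times k_i}(\R\G)$, and there are two Laplacians to consider,
$$\D_n=d_n^*d_n+d_{n-1}d_{n-1}^*\qquad\text{and}\qquad\D_{n-1}^+=d_{n-1}^*d_{n-1}.$$
Work of Bader and Nowak \cite{BN20}, together with work of Bader and Sauer \cite{BS23}, shows that $H^n(\G,\pi)$ vanishes for all $\pi$ if and only if $\D_n-\lambda I$ is a sum of squares for some $\lambda>0$. The literal analogue of Ozawa's equation involves $\D_{n-1}^+$ instead. L\'opez Neumann and Nowak \cite[Theorem 1]{LN26} proved that it too characterizes vanishing, for groups of type $F$ and $n\geq(\mathrm{cdim}_\Q(\G)+1)/2$. Our purpose is to give a simpler proof of their theorem, in the following form.

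\begin{mythm}\label{intro:main} (Theorem \ref{thm:main})
Let $n\geq1$ and let $\G$ be a group of type $F_{n+1}$ with $H_{2n}(\G,\R)=0$. The following are equivalent:
\begin{enumerate}
\item[(1)] $H^n(\G,\pi)=0$ for all unitary representations $\pi$ of $\G$.
\item[(2)] There are $\lambda>0$ and finitely many $M_i\in\M_{k_{n-1}}(\R\G)$ with
$$(\D_{n-1}^+)^2-\lambda\D_{n-1}^+=\sum_iM_i^*M_i.$$
\end{enumerate}
\end{mythm}

The inequality $n\geq(\mathrm{cdim}_\Q(\G)+1)/2$ says that $2n>\mathrm{cdim}_\Q(\G)$, and so it implies $H_{2n}(\G,\R)=0$. The more general version \cite[Theorem 5.2]{LN26} is covered as well: its hypothesis turns out to be equivalent to $H_{2n}(\G,\R)=0$ (Theorem \ref{thm:SC}).

The only earlier proof known to us is that of \cite{LN26}. It uses two telescoping inductions, a higher cocycle GNS correspondence, the criteria of \cite{BN20} for vanishing and for reducedness, and a theorem of \cite{BS23} on reducedness in the next degree. The proof below uses none of these. Write $d=d_{n-1}$. Equation (2) takes the form
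$$d^*ad=0,\qquad\text{where } a=dd^*-\lambda I-B^*B.$$
The main observation is that this makes $ad$ an $n$-cycle of $\G$ with coefficients in the $n$-th syzygy $K_n$ of the trivial module, while $H_n(\G,K_n)\simeq H_{2n}(\G,\R)$. Hence $ad$ is a boundary, and it follows that $dd^*\geq\lambda$ on unitary cocycles. So $dd^*$ is invertible on cocycles, and every cocycle is a coboundary. The converse takes one separation argument. Apart from elementary Hilbert space theory, we use only the long exact sequence in group homology and the Hahn--Banach theorem.

Several ingredients come from earlier work. The split conjugation spaces, the identity \eqref{eq:invisible} and Lemma \ref{lem:factor} are taken from \cite{LN26}, and the dimension shift can be seen as a conceptual form of the telescoping used there. Section \ref{sec:matrices} is standard and follows the separation method of \cite{Oza16}, applied as in \cite[Theorem 6.3]{LN26}. All of this is proved again here. For $n=1$, the idea of testing the equation on harmonic cocycles appears in \cite{Oza22}.

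The homological description also determines the degrees in which a hypothesis is needed.

\begin{mythm}\label{intro:parity} (Propositions \ref{prop:odd} and \ref{prop:even})
For odd $n$, conditions (1) and (2) of Theorem \ref{intro:main} are equivalent for every group of type $F_{n+1}$. For each even $n\geq2$, some group of type $F$ satisfies (2) but not (1).
\end{mythm}

The proof of Theorem \ref{intro:main} does not depend on this complement.

\tableofcontents

\section{Matrices over group algebras}\label{sec:matrices}

For a matrix $a$ over $\R\G$, let $a^*$ be obtained by transposing $a$ and inverting the group elements. We call $a$ \emph{hermitian} if $a^*=a$. A unitary representation $(\pi,\Hil)$ is applied to matrices entrywise, so that $\pi(a^*)=\pi(a)^*$.

Let $\Sigma^2\M_k(\R\G)$, or simply $\Sigma^2$, be the convex cone of finite sums $\sum M_i^*M_i$ with $M_i\in\M_k(\R\G)$. Its elements are exactly the matrices $M^*M$ with $M$ rectangular with $k$ columns. In one direction, stack the $M_i$. In the other, split $M$ into rows and pad each row with zeros. In particular $b^*\Sigma^2b\subseteq\Sigma^2$ for rectangular $b$. A real linear functional $\psi$ is \emph{positive} if it is nonnegative on $\Sigma^2$, and \emph{hermitian} if $\psi(a^*)=\psi(a)$ for all $a$.

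\begin{lem}[GNS construction]\label{lem:GNS}
Every positive hermitian functional $\psi$ on $\M_k(\R\G)$ has the form $\psi(a)=\langle\pi(a)z,z\rangle$ for a unitary representation $(\pi,\Hil)$ and some $z\in\Hil^k$.
\end{lem}

\begin{proof}
On rows $u,v\in\M_{1\times k}(\R\G)$, the form $\psi(v^*u)$ is symmetric, positive semidefinite and invariant under left multiplication by $\G$. Divide by its null space, complete and complexify to get $(\pi,\Hil)$. Let $z_i$ be the class of the $i$-th standard row $e_i$. The $i$-th entry of $\pi(a)z$ is the class of $e_ia$, so $\langle\pi(a)z,z\rangle=\sum_i\psi(e_i^*e_ia)=\psi(a)$.
\end{proof}

We use the Hahn--Banach theorem in the form due to M.~Riesz. If a real vector space is the sum of a subspace $U$ and a convex cone $C$, then a functional on $U$ that is nonnegative on $U\cap C$ extends to a functional nonnegative on $C$.

\begin{lem}\label{lem:separation}
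Let $W\subseteq\M_k(\R\G)$ be a linear space of hermitian matrices. Suppose that $w-I\notin\Sigma^2$ for all $w\in W$. Then there are a unitary representation $(\pi,\Hil)$ and a unit vector $z\in\Hil^k$ with $\langle\pi(w)z,z\rangle=0$ for all $w\in W$.
\end{lem}

\begin{proof}
A hermitian matrix is a nonnegative combination of terms $u+u^*$, where $u=\pm\gamma E_{ij}$, $\gamma\in\G$ and $E_{ij}$ is a matrix unit. Since
$$2I+u+u^*=(I+u)^*(I+u)+(I-E_{jj})^2\in\Sigma^2,$$
the space of hermitian matrices equals $\R I+C$, where $C=\Sigma^2+W$. By assumption $-I\notin C$, so $tI\mapsto t$ is nonnegative on $\R I\cap C$. Extend it to a functional $\psi$ on hermitian matrices that is nonnegative on $C$, and set $\psi(a)=\psi(a+a^*)/2$ in general. Then $\psi$ is positive and hermitian, $\psi(I)=1$ and $\psi(W)=0$. Apply Lemma \ref{lem:GNS}.
\end{proof}

\section{Group cohomology and finiteness properties}

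Fix $n\geq1$ and a group $\G$ of type $F_{n+1}$. Let $X$ be a contractible complex with a free $\G$-action and with $k_i<\infty$ orbits of $i$-cells for $i\leq n+1$. After choosing orbit representatives, the real $i$-chains of $X$ form the left module of rows $C_i=\M_{1\times k_i}(\R\G)$. The boundary maps are right multiplications by matrices $d_i\in\M_{k_{i+1}\times k_i}(\R\G)$, and the sequence
\begin{equation}\label{eq:resolution}
C_{n+1}\xrightarrow{\ \cdot\,d_n\ }C_n\xrightarrow{\ \cdot\,d_{n-1}\ }\cdots\xrightarrow{\ \cdot\,d_0\ }C_0\longrightarrow\R\longrightarrow0
\end{equation}
is exact. The last map is $u\mapsto\varepsilon(u)\mathbf 1$, where $\varepsilon\colon\R\G\to\R$ is the augmentation and $\mathbf 1$ is a column of ones.

Applying $*$ to \eqref{eq:resolution} gives a free resolution of $\R$ by right modules. Hence, for a left $\R\G$-module $V$, the groups $H^n(\G,V)$ and $H_n(\G,V)$ are the middle homology of
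\begin{equation}\label{eq:complexes}
V^{k_{n-1}}\xrightarrow{d_{n-1}}V^{k_n}\xrightarrow{d_n}V^{k_{n+1}}
\qquad\text{and}\qquad
V^{k_{n+1}}\xrightarrow{d_n^*}V^{k_n}\xrightarrow{d_{n-1}^*}V^{k_{n-1}},
\end{equation}
respectively, with matrices acting on columns from the left \cite[III.1]{Bro82}.

For a unitary representation $(\pi,\Hil)$, call $z\in\Hil^{k_n}$ \emph{harmonic} if
$$\langle\pi(\D_n)z,z\rangle=\|\pi(d_n)z\|^2+\|\pi(d_{n-1})^*z\|^2$$
is zero. This means that $z$ is a cocycle orthogonal to all coboundaries. If $H^n(\G,\pi)=0$, then every harmonic $z$ is therefore zero.

\begin{lem}[{cf.\ \cite[Proposition 3.1]{LN26}}]\label{lem:factor}
If $M^*M=d_{n-1}^*bd_{n-1}$ for some matrix $b$, then $M=Bd_{n-1}$ for some matrix $B$.
\end{lem}

\begin{proof}
If $n\geq2$, then $N=Md_{n-2}$ satisfies $N^*N=0$. The coefficient of the identity in the trace of $N^*N$ is the sum of the squares of all coefficients of $N$, so $N=0$. If $n=1$, then $\varepsilon(d_0)\mathbf 1=0$ gives $\|\varepsilon(M)\mathbf 1\|^2=0$. In both cases the rows of $M$ lie in the kernel of the map leaving $C_{n-1}$ in \eqref{eq:resolution}, and this kernel is $C_nd_{n-1}$.
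\end{proof}

\section{Split conjugation spaces}

\begin{defn}[{\cite[Section 3]{LN26}}]
For $a\in\M_{k_n}(\R\G)$ put $D_{n-1}(a)=d_{n-1}^*ad_{n-1}$. The \emph{split conjugation space} $\SC_n\subseteq\ker D_{n-1}$ consists of the matrices $d_n^*x+yd_n$ with $x\in\M_{k_{n+1}\times k_n}(\R\G)$ and $y\in\M_{k_n\times k_{n+1}}(\R\G)$.
\end{defn}

Directly from the definition,
\begin{equation}\label{eq:invisible}
\langle\pi(a)z,z\rangle=0\qquad\text{whenever } a\in\SC_n\text{ and }\pi(d_n)z=0.
\end{equation}

\begin{thm}\label{thm:SC}
We have $\ker D_{n-1}/\SC_n\simeq H_{2n}(\G,\R)$.
\end{thm}

\begin{proof}
Let $K_0=\R$ and $K_i=C_id_{i-1}\subseteq C_{i-1}$ for $1\leq i\leq n$. Free modules have no homology in positive degrees, so the exact sequences $0\to K_{i+1}\to C_i\to K_i\to0$ give
$$H_{2n}(\G,\R)\simeq H_{2n-1}(\G,K_1)\simeq\dots\simeq H_n(\G,K_n).$$
Now compute the last group from \eqref{eq:complexes}. A column of $k_n$ elements of $K_n$ is a matrix $ad_{n-1}$ with $a\in\M_{k_n}(\R\G)$. It is a cycle exactly when $d_{n-1}^*ad_{n-1}=0$. It is a boundary exactly when $ad_{n-1}=d_n^*xd_{n-1}$ for some $x$. By exactness of \eqref{eq:resolution} at $C_n$, this last equation says that $a-d_n^*x=yd_n$ for some $y$. Thus $a\mapsto ad_{n-1}$ induces an isomorphism $\ker D_{n-1}/\SC_n\to H_n(\G,K_n)$.
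\end{proof}

\begin{rem}
Question 3 of \cite{LN26} asks whether $\ker D_{n-1}=\SC_n$ always holds. The theorem shows that it does not, for instance when $\G=\Z^{2n}$.
\end{rem}

\section{Vanishing of cohomology and sums of squares}

We can now prove Theorem \ref{intro:main}, together with the criterion for the full Laplacian.

\begin{thm}\label{thm:main}
Let $n\geq1$ and let $\G$ be of type $F_{n+1}$. Assume that $H_{2n}(\G,\R)=0$, or equivalently that $\ker D_{n-1}=\SC_n$. The following are equivalent:
\begin{enumerate}
\item[(1)] $H^n(\G,\pi)=0$ for all unitary representations $\pi$ of $\G$.
\item[(2)] $\D_n-\lambda I\in\Sigma^2\M_{k_n}(\R\G)$ for some $\lambda>0$.
\item[(3)] $(\D_{n-1}^+)^2-\lambda\D_{n-1}^+\in\Sigma^2\M_{k_{n-1}}(\R\G)$ for some $\lambda>0$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $d=d_{n-1}$. Since $d_nd=0$,
\begin{equation}\label{eq:conjugate}
(\D_{n-1}^+)^2-\lambda\D_{n-1}^+=d^*(dd^*-\lambda I)d=d^*(\D_n-\lambda I)d.
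\end{equation}

$(1)\Rightarrow(2)$. No unitary representation has a harmonic unit vector. By Lemma \ref{lem:separation} with $W=\R\D_n$, we have $s\D_n-I\in\Sigma^2$ for some real $s$. As $\D_n\in\Sigma^2$, we may increase $s$ to make it positive. Take $\lambda=1/s$.

$(2)\Rightarrow(3)$. This follows from \eqref{eq:conjugate}.

$(3)\Rightarrow(1)$. Write the matrix \eqref{eq:conjugate} as $M^*M$. Lemma \ref{lem:factor} gives $M=Bd$, so
$$a=dd^*-\lambda I-B^*B$$
lies in $\ker D_{n-1}=\SC_n$. Let $\pi$ be a unitary representation and let $Z=\ker\pi(d_n)$ be the Hilbert space of its cocycles. By \eqref{eq:invisible},
$$\langle\pi(dd^*)z,z\rangle=\lambda\|z\|^2+\|\pi(B)z\|^2\geq\lambda\|z\|^2\qquad\text{for all } z\in Z.$$
The self-adjoint operator $\pi(dd^*)$ takes values in the coboundaries, so it maps $Z$ to itself. By the inequality, it is invertible on $Z$. Hence every cocycle is a coboundary.
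\end{proof}

\section{Remarks and complements}

Nothing in this section is needed for Theorem \ref{thm:main}.

\subsection{Extending positive functionals}

The other characterization of vanishing in \cite{LN26} follows from the same lemmas, by essentially the argument given there.

\begin{cor}[{\cite[Theorem 4.5]{LN26}}]
The conditions of Theorem \ref{thm:main} hold, under its hypotheses, if and only if every positive hermitian functional $\phi$ on $\im D_{n-1}$ extends to a positive hermitian functional on $\M_{k_{n-1}}(\R\G)$.
\end{cor}

\begin{proof}
Assume (1) and let $\phi$ be given. Lemma \ref{lem:GNS} gives $\phi(D_{n-1}(a))=\langle\pi(a)z,z\rangle$ for some $\pi$ and $z$. Taking $a=d_n^*d_n$ shows that $z$ is a cocycle, so $z=\pi(d_{n-1})c$. Then $m\mapsto\operatorname{Re}\langle\pi(m)c,c\rangle$ extends $\phi$.

Conversely, let $z$ be harmonic for $\pi$ and put $\phi(D_{n-1}(a))=\operatorname{Re}\langle\pi(a)z,z\rangle$. This hermitian functional is well defined by \eqref{eq:invisible} and positive by Lemma \ref{lem:factor}. If it extends, then $\phi(m)=\langle\rho(m)c,c\rangle$ for some $\rho$ and $c$, by Lemma \ref{lem:GNS}. Now $\|\rho(\D_{n-1}^+)c\|^2=\phi((\D_{n-1}^+)^2)=\|\pi(d_{n-1}^*)z\|^2=0$, so $\|z\|^2=\phi(\D_{n-1}^+)=0$. The absence of nonzero harmonic vectors is all that was used to derive (2).
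\end{proof}

\subsection{Odd degrees}

Tensor products below are taken over $\R$, with the diagonal action. The map $u\otimes v\mapsto u^*v$ identifies the coinvariants $(C_i\otimes C_j)_\G$ with $\M_{k_i\times k_j}(\R\G)$, and it turns the flip $u\otimes v\mapsto v\otimes u$ into the involution $*$. The next proof uses a formula of Hopf type for $H_{2n}$; see \cite[II.5]{Bro82}, and \cite{EM08} for related formulas involving tensor powers of relation modules.

\begin{prop}\label{prop:odd}
If $n$ is odd, every hermitian $a\in\ker D_{n-1}$ lies in $\SC_n$. Consequently, for odd $n$, Theorem \ref{thm:main} holds for all groups of type $F_{n+1}$.
\end{prop}

\begin{proof}
Let $P$ be the complex $C_{n-1}\to\dots\to C_0\to\R$, with $\R$ in degree $0$ and $C_i$ in degree $i+1$. Its only homology is $K=K_n$, in degree $n$. By the K\"unneth formula, the sequence
$$0\to K\otimes K\to(P\otimes P)_{2n}\to\dots\to(P\otimes P)_1\to\R\to0$$
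is exact, and its $2n$ middle terms are free. Dimension shifting identifies $H_{2n}(\G,\R)$ with
$$N=\ker\big((K\otimes K)_\G\to(C_{n-1}\otimes C_{n-1})_\G\big).$$
The equivariant chain map $u\otimes v\mapsto(-1)^{\deg u\deg v}\,v\otimes u$ is the identity on $\R$. By naturality of the connecting maps, it is the identity on $N$. Since $n$ is odd, the unsigned flip therefore acts on $N$ as $-1$.

As $K\simeq C_n/C_{n+1}d_n$, we have $(K\otimes K)_\G=\M_{k_n}(\R\G)/\SC_n$ and $N=\ker D_{n-1}/\SC_n$. Thus $a^*\equiv-a$ modulo $\SC_n$ for all $a\in\ker D_{n-1}$, which proves the first claim. The second follows because the proof of Theorem \ref{thm:main} applies its hypothesis only to one hermitian matrix $a$.
\end{proof}

\subsection{Even degrees}

Here we rely on two results of Bader and Sauer \cite[Theorems A and C]{BS23}. Let $\G$ be a lattice in a connected almost simple Lie group $G$ with finite center and real rank $g$.
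\begin{enumerate}
\item[(a)] If $1\leq j<g$ and $\pi$ has no nonzero invariant vectors, then $H^j(\G,\pi)=0$.
\item[(b)] If $j<g$, then the restriction map $H^j_c(G,\R)\to H^j(\G,\R)$ is an isomorphism.
\end{enumerate}
For $G=\mathrm{Sp}_{2g}(\R)$, the ring $H_c^*(G,\R)$ is the cohomology of the compact dual $\mathrm{Sp}(g)/\mathrm{U}(g)$ \cite{BW00}. In degrees less than $g$ it agrees with the polynomial ring $\R[x_2,x_6,x_{10},\dots]$, where $\deg x_i=i$; see \cite[III.6]{MT91}. This group $G$ has torsion-free cocompact lattices \cite{Bor63}, and they are of type $F$.

\begin{prop}\label{prop:even}
Let $n\geq2$ be even, let $g>2n$, and let $\G$ be a torsion-free cocompact lattice in $\mathrm{Sp}_{2g}(\R)$. Then $\G$ satisfies condition (3) of Theorem \ref{thm:main}, although $H^n(\G,\R)\neq0$.
\end{prop}

\begin{proof}
By (b), we may regard classes of degree at most $2n$ as polynomials. In particular $x_2^{n/2}$ is a nonzero element of $H^n(\G,\R)$. Integration over the unit cube is a linear functional on $H^{2n}(\G,\R)$, and so defines a class $c\in H_{2n}(\G,\R)$. It satisfies $\langle p\cup p,c\rangle>0$ for all nonzero $p\in H^n(\G,\R)$.

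The tensor square of the chain complex $C$ of $X$ is again a free resolution of $\R$. Represent $c$ by a cycle in $(C\otimes C)_\G$, with components $c_{i,j}$. In bidegree $(n-1,n)$ the cycle condition reads $d_{n-1}^*c_{n,n}=\pm c_{n-1,n+1}d_n$, so $c_{n,n}\in\ker D_{n-1}$. Let $a\in\ker D_{n-1}$ be the hermitian part of $c_{n,n}$. For a real cocycle $h\in\R^{k_n}$, the cochain $h\otimes h$ on $C\otimes C$ represents $[h]\cup[h]$, by \cite[V.3]{Bro82}. Hence
$$h^T\varepsilon(a)h=\langle[h]\cup[h],c\rangle>0\qquad\text{for all harmonic } h\in\R^{k_n}\setminus\{0\}.$$

Let $z\neq0$ be harmonic for a unitary representation $(\pi,\Hil)$. By (a), its entries lie in $\Hil^\G$. Expand these entries in an orthonormal basis of $\Hil^\G$ and take real and imaginary parts. This writes $\langle\pi(a)z,z\rangle$ as a sum of terms $h^T\varepsilon(a)h$ with $h$ real and harmonic, not all zero. So $\langle\pi(a)z,z\rangle>0$.

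Lemma \ref{lem:separation} with $W=\R\D_n+\R a$ now gives $s\D_n+ta-I\in\Sigma^2$ for some real $s$ and $t$, and we may take $s>0$. Applying $D_{n-1}$ removes the term $ta$ and leaves $s(\D_{n-1}^+)^2-\D_{n-1}^+\in\Sigma^2$.
\end{proof}

\begin{thebibliography}{Oza22}

\bibitem[BN20]{BN20}
U.~Bader and P.~W. Nowak, \emph{Group algebra criteria for vanishing of cohomology}, J. Funct. Anal. \textbf{279} (2020), no.~11, 108730.

\bibitem[BS23]{BS23}
U.~Bader and R.~Sauer, \emph{Higher Kazhdan property and unitary cohomology of arithmetic groups}, arXiv:2308.06517.

\bibitem[Bor63]{Bor63}
A.~Borel, \emph{Compact Clifford--Klein forms of symmetric spaces}, Topology \textbf{2} (1963), 111--122.

\bibitem[BW00]{BW00}
A.~Borel and N.~Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, second ed., Math. Surveys Monogr., vol.~67, Amer. Math. Soc., 2000.

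\bibitem[Bro82]{Bro82}
K.~S. Brown, \emph{Cohomology of groups}, Grad. Texts in Math., vol.~87, Springer, 1982.

\bibitem[EM08]{EM08}
I.~Emmanouil and R.~Mikhailov, \emph{A limit approach to group homology}, arXiv:0812.2092.

\bibitem[LN26]{LN26}
A.~L\'opez Neumann and P.~W. Nowak, \emph{Cocycles and positive functionals in higher cohomology}, arXiv:2603.21431.

\bibitem[MT91]{MT91}
M.~Mimura and H.~Toda, \emph{Topology of Lie groups, I and II}, Transl. Math. Monogr., vol.~91, Amer. Math. Soc., 1991.

\bibitem[Oza16]{Oza16}
N.~Ozawa, \emph{Noncommutative real algebraic geometry of Kazhdan's property (T)}, J. Inst. Math. Jussieu \textbf{15} (2016), no.~1, 85--90.

\bibitem[Oza22]{Oza22}
N.~Ozawa, \emph{A substitute for Kazhdan's property (T) for universal non-lattices}, arXiv:2207.05272.

\end{thebibliography}

\end{document}
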